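\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmJS}{Theorem B}
\newcommand{\eps}{\varepsilon}

\title{Perfect matchings in regular expanders:\\ a short proof by deleting matching edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebrahimnejad, Nagda and Oveis Gharan proved that regular strong expanders, which are not bipartite, have many perfect matchings, and that these can be approximately counted and sampled. We give a short deterministic proof of the estimates behind both results. It rests on one inequality for a weighted count of augmenting paths, and uses expansion only through the expander mixing lemma. Under the same hypothesis it also gives stronger bounds. A $d$-regular $\eps$-expander on $2n$ vertices with $\eps\le 1/11$ has at least $(d/e)^n(\eps/e)^{5\eps n}$ perfect matchings, and its ratio of near-perfect to perfect matchings is at most $n^6/d$.
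\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple $d$-regular graph on $2n$ vertices, with $d\ge1$. Its adjacency matrix $A$ has eigenvalues $d=\lambda_1\ge\dots\ge\lambda_{2n}$. We call $G$ an \emph{$\eps$-expander} if $|\lambda_i|\le\eps d$ for all $i\ge2$. Let $m(k)$ be the number of matchings with $k$ edges, so that $m(n)$ counts perfect matchings.

\subsection*{Known results}

The two main theorems of Ebrahimnejad, Nagda and Oveis Gharan are as follows.

\begin{thmA}[\cite{ENO}]
Let $G$ be a $d$-regular $\eps$-expander on $2n$ vertices, where $0<\eps\le1/11$.
\begin{enumerate}
\item[(a)] There is a randomized algorithm that samples a perfect matching of $G$ within total variation distance $\delta$ of uniform in time $\mathrm{poly}(n^{\log_{1/\eps}d},\log(1/\delta))$. Another approximates $m(n)$ within a factor $1\pm\delta$ in time $\mathrm{poly}(n^{\log_{1/\eps}d},1/\delta)$.
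\item[(b)] $\displaystyle m(n)\ge\Big(\frac de\Big)^n\Big(\frac{\eps}{2e^3d^6}\Big)^{\eps n}$.
\end{enumerate}
\end{thmA}

The algorithms in (a) are those of Jerrum and Sinclair \cite{JS}. What has to be proved is an upper bound on $m(n-1)/m(n)$, which controls their running time.

In bipartite expanders, such bounds come from short augmenting paths \cite{JV,GK}. The difficulty in non-bipartite graphs is that an augmenting walk need not contain an augmenting path. The proof in \cite{ENO} chooses a random bipartition and exposes it along a truncated breadth-first search. It controls the search with a stopping time, a conditional independence argument, and Hoeffding's inequality at each level. We know of no simpler earlier proof of Theorem A.

There are several related results. Cs\'oka and Lippner \cite{CL} found augmenting paths of polylogarithmic length in regular expanders without small odd cuts. Krivelevich \cite{Kri} showed that $m(n)=((1+o(1))d/e)^n$ under much stronger spectral assumptions. In September 2026 OpenAI gave a fully polynomial randomized approximation scheme for counting perfect matchings in all graphs, and Liu and Meng \cite{LM} simplified its proof. That result contains the counting statement in (a), but its proof is far longer than the one below, and we do not use it.

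\subsection*{What is new}

We give a short, self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-regular $\eps$-expander on $2n$ vertices, where $0<\eps\le1/11$. Then
\[
m(n)\ge\Big(\frac de\Big)^n\Big(\frac\eps e\Big)^{5\eps n}
\qquad\text{and}\qquad
\frac{m(n-1)}{m(n)}\le\frac{n^6}{d}.
\]
\end{theorem}

Section~\ref{sec:deduce} deduces Theorem A with its exact constants. Both bounds improve on \cite{ENO}. The ratio bound is a fixed polynomial for every degree, in place of $n^{O(\log_{1/\eps}d)}$. At $\eps=1/11$ our lower bound exceeds $(d/13)^n$, whereas (b) gives $(cd^{5/11})^n$ for a constant $c$.

The new step is Lemma~\ref{lem:move}. We enlarge a set of unmatched vertices by deleting one matching edge, and show that some such deletion barely increases the total weight of augmenting paths. An unmatched vertex cannot be an inner vertex of an augmenting path, so odd cycles need no attention. There is no bipartition, no probability, and no bound on path lengths.

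Three ideas are borrowed. Comparing $m(k-1)$ with $m(k)$ by counting augmentations goes back at least to \cite{JS,JV}. Growing two sets until the mixing lemma joins them, and treating the last $\eps n$ matching edges separately, both follow \cite{ENO}. Our successive deletions can also be viewed as growing an alternating forest in the sense of Edmonds \cite{Edm}.

\section{Proof of Theorem~\ref{thm:main}}

For $S,T\subseteq V$, let $E(S,T)$ be the set of ordered pairs $(u,v)\in S\times T$ with $uv\in E$. The expander mixing lemma \cite{AC} states that
\begin{equation}\label{eq:mix}
\left||E(S,T)|-\frac{d|S||T|}{2n}\right|
\le\eps d\sqrt{|S|\Big(1-\frac{|S|}{2n}\Big)|T|\Big(1-\frac{|T|}{2n}\Big)}
\le\eps d\sqrt{|S||T|}.
\end{equation}
Indeed, the vector $g_S=\mathbf 1_S-\frac{|S|}{2n}\mathbf 1$ is orthogonal to $\mathbf 1$ and has squared norm $|S|(1-\frac{|S|}{2n})$, and the left side of \eqref{eq:mix} equals $|g_S^{\top}Ag_T|\le\eps d\|g_S\|\|g_T\|$.

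Given a matching $M$, call a vertex \emph{free} if $M$ does not cover it. An \emph{$M$-augmenting path} is a simple path joining two distinct free vertices whose edges lie alternately outside and inside $M$. None of its inner vertices is free. Put
\[
z=\frac4{5d},
\]
and give an $M$-augmenting path $P$ the \emph{weight} $z^{|P\cap M|}$, where $|P\cap M|$ is the number of its edges in $M$. For disjoint sets $S,T$ of free vertices, let $\Phi(M,S,T)$ be the total weight of the $M$-augmenting paths with one end in $S$ and the other in $T$. This is symmetric in $S$ and $T$. Each edge between $S$ and $T$ is such a path, of weight $1$, so
\begin{equation}\label{eq:base}
\Phi(M,S,T)\ge|E(S,T)|.
\end{equation}

\subsection*{Step 1: deleting one edge}

\begin{lemma}\label{lem:move}
Let $M$ be a matching, $W$ the set of vertices it covers, and $S,T$ disjoint sets of free vertices. Suppose that $D=|E(S,W)|>0$. Then there is an edge $ww'\in M$ such that
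\[
\Phi(M-ww',\,S\cup\{w'\},\,T)\le\Big(1+\frac1{zD}\Big)\Phi(M,S,T).
\]
\end{lemma}

\begin{proof}
Write $w'$ for the partner in $M$ of $w\in W$. By averaging, it suffices to show that
\[
\sum_{(u,w)\in E(S,W)}\Phi(M-ww',\,S\cup\{w'\},\,T)\le\Big(D+\frac1z\Big)\Phi(M,S,T).
\]
Consider a path $P$ counted in the term $(u,w)$, read so that it ends in $T$. The vertices $u,w,w'$ are free for $M-ww'$ and are not in $T$. Hence none of them lies on $P$, except possibly as its first vertex.

If $P$ starts in $S$, then it avoids $w$ and $w'$. So it is an $M$-augmenting path from $S$ to $T$, of the same weight. These paths contribute at most $\Phi(M,S,T)$ to each of the $D$ terms.

If $P$ starts at $w'$, then it avoids $u$ and $w$. Prefixing $u,w$ to $P$ therefore gives an $M$-augmenting path from $S$ to $T$, with $z$ times the weight of $P$. This longer path determines $u$, $w$ and $P$. So these paths contribute at most $\Phi(M,S,T)/z$ to the whole sum.
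\end{proof}

\subsection*{Step 2: repeating the deletion}

\begin{lemma}\label{lem:weight}
Let $M_0$ be a matching with $2r$ free vertices, where $1\le r<\eps n$. Split the free vertices into two sets $S_0,T_0$ of size $r$. Then $\Phi(M_0,S_0,T_0)\ge5rd\,(r/n)^5$.
\end{lemma}

\begin{proof}
Put $h=\lceil n/5\rceil$. Since $n>11r\ge11$, we have $r<h\le0.3n$. Starting from $(M_0,S_0,T_0)$, we apply Lemma~\ref{lem:move} to enlarge $S$ and $T$ alternately, until both have size $h$.

Consider a step that is to enlarge a set of size $s$, say $S$. Here $s\le h-1<n/5$. At most $2(s-r)+1$ edges have been deleted so far, so the set $F=V\setminus W$ of free vertices satisfies $|F|\le2r+4(s-r)+2\le4s$. By \eqref{eq:mix},
\[
D=ds-|E(S,F)|\ge ds\Big(1-\frac{2s}n-2\eps\Big)\ge ds\Big(1-\frac25-\frac2{11}\Big)=\frac{23}{55}\,ds>\frac5{12}\,ds .
\]
Thus Lemma~\ref{lem:move} applies, and the step multiplies $\Phi$ by at most
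\[
1+\frac1{zD}\le1+\frac3s\le\Big(\frac{s+1}s\Big)^3 .
\]
Each value $s=r,\dots,h-1$ occurs twice, so these upper bounds multiply to $(h/r)^6$. For the final triple $(M,S,T)$, inequalities \eqref{eq:base} and \eqref{eq:mix} give
\[
\Big(\frac hr\Big)^6\Phi(M_0,S_0,T_0)\ge\Phi(M,S,T)\ge\frac{dh^2}{2n}-\frac{dh}{11}
\ge\frac{dh^2}{n}\Big(\frac12-\frac5{11}\Big)=\frac{dh^2}{22n},
\]
where we used $5h/n\ge1$. Since $22h^4\le22(0.3n)^4<n^4/5$, we conclude that
\[
\Phi(M_0,S_0,T_0)\ge\frac{dr^6}{22nh^4}\ge\frac{5dr^6}{n^5}.\qedhere
\]
\end{proof}

\subsection*{Step 3: double counting}

Define
\[
f(x)=\begin{cases}x^5,&0<x<\eps,\\ x-\eps(1-x),&\eps\le x\le1.\end{cases}
\]
For $x\ge\eps$ we have $f(x)\ge x-x(1-x)=x^2$. Hence $f$ is increasing and $f(x)\ge x^5$ on $(0,1]$.

\begin{lemma}\label{lem:ratio}
For $1\le r\le n$ and $k=n-r+1$, we have $k\,m(k)\ge rd\,f(r/n)\,m(k-1)$.
\end{lemma}

\begin{proof}
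A matching $M$ with $k-1$ edges has a set $F$ of $2r$ free vertices.

Suppose that $r\ge\eps n$. By \eqref{eq:mix}, $F$ spans $\frac12|E(F,F)|\ge rd\,f(r/n)$ edges. Adding any one of them to $M$ gives a matching with $k$ edges, and each such matching arises in exactly $k$ ways. This proves the inequality in this case.

Suppose that $r<\eps n$. Consider all pairs $(M,P)$ in which $M$ is a matching with $k-1$ edges and $P$ is an undirected $M$-augmenting path. By Lemma~\ref{lem:weight}, their total weight is at least $5rd\,f(r/n)\,m(k-1)$.

Such a pair is determined by $P$ and the $k$-edge matching $M'=M\triangle P$. The path $P$ alternates with respect to $M'$, begins and ends with an edge of $M'$, and has $\ell=|P\cap M|$ edges outside $M'$. Given $M'$ and $\ell$, there are at most $kd^\ell$ such paths. To see this, choose the first vertex in $2k$ ways and each edge outside $M'$ in at most $d$ ways; the edges in $M'$ are forced, and every path is obtained from both ends. So the total weight is at most
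\[
m(k)\sum_{\ell\ge0}kd^\ell z^\ell=k\,m(k)\sum_{\ell\ge0}(4/5)^\ell=5k\,m(k).
\]
Comparing the two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:ratio} for $r=n,n-1,\dots,1$, starting from $m(0)=1$. The factors $k$ and the factors $r$ each multiply to $n!$ and cancel, so $m(n)\ge d^n\prod_{r=1}^nf(r/n)$. Since $f$ is increasing,
\[
\frac1n\sum_{r=1}^n\ln f\Big(\frac rn\Big)\ge\int_0^1\ln f(x)\,dx
\ge5\int_0^\eps\ln x\,dx+\int_\eps^1\ln(x-\eps)\,dx
\ge5\eps\ln\frac\eps e-1 .
\]
In the last step we used $\int_0^{1-\eps}\ln y\,dy\ge\int_0^1\ln y\,dy=-1$. This proves the first bound. The case $r=1$ of Lemma~\ref{lem:ratio} gives $n\,m(n)\ge d\,n^{-5}m(n-1)$, which is the second.
\end{proof}

\section{Deduction of Theorem A}\label{sec:deduce}

For an edge $uv$, the vector $\mathbf 1_{\{u\}}-\mathbf 1_{\{v\}}$ is orthogonal to $\mathbf 1$ and has Rayleigh quotient $-1$ with respect to $A$. Hence $\eps d\ge1$, and in particular $d\ge11$. It follows that
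\[
\Big(\frac\eps e\Big)^5\ge\frac{\eps}{e^5d^4}\ge\frac{\eps}{2e^3d^6},
\]
so the first bound of Theorem~\ref{thm:main} implies (b).

For (a) we use the classical theorem of Jerrum and Sinclair, exactly as \cite{ENO} does. It is the only result we use without proof, and it makes no reference to expansion.

\begin{thmJS}[{\cite[Sections 3 and 5]{JS}}]
Fix a polynomial $q$. There are randomized algorithms which, given $0<\delta<1$ and a graph on $2n$ vertices with $m(n)>0$ and $m(n-1)/m(n)\le q(n)$,
\begin{itemize}
\item sample a perfect matching within total variation distance $\delta$ of uniform, in time $\mathrm{poly}(n,\log(1/\delta))$;
\item estimate $m(n)$ within a factor $1\pm\delta$ with probability at least $3/4$, in time $\mathrm{poly}(n,1/\delta)$.
\end{itemize}
\end{thmJS}

By Theorem~\ref{thm:main}, the hypothesis holds with $q(n)=n^6$. The running times are therefore $\mathrm{poly}(n,\log(1/\delta))$ and $\mathrm{poly}(n,1/\delta)$, uniformly in $d$ and $\eps$. Since $\eps d\ge1$ gives $\log_{1/\eps}d\ge1$, this proves (a). \qed

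\end{document}
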